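# Uniform K-homology and the rough Baum–Connes conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** We identify the uniform $K$-homology of a metric space of bounded geometry with an equivariant $KK$-group of the coarse groupoid. The identification is defined on cycles, and it turns the rough assembly map into the Baum–Connes assembly map of this groupoid. As an application, we prove the rough Baum–Connes conjecture for all spaces of bounded geometry which coarsely embed into a Hilbert space. For every countable group, with or without torsion, we show that the conjecture is equivalent to the Baum–Connes conjecture with coefficients in $\ell^\infty$. We also prove uniform Paschke duality with respect to any single ample module.

**Contents**

1. Introduction and statements
2. Families indexed by a net
3. Absorbing modules and Paschke duality
4. Construction of the comparison map
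5. Homotopy invariance
6. Comparison of the index maps
7. Rips complexes and assembly maps

## 1 Introduction and statements

This paper constructs an isomorphism
$$\Phi\colon K^u_*(Z)\longrightarrow KK^{G(X)}_*(\mathcal A(Z),\ell^\infty(X))\tag{1.1}$$
for every metric space $Z$ of bounded geometry. Its domain is Špakula's uniform $K$-homology [Špa09]. Its target is an equivariant $KK$-group for the coarse groupoid of a net $X$ in $Z$.

We apply (1.1) to the rough Baum–Connes conjecture, which predicts that uniform $K$-homology computes the $K$-theory of the uniform Roe algebra. To our knowledge, the only general result on this conjecture so far concerns torsion-free groups. Theorem 1.4 proves it for all spaces which coarsely embed into a Hilbert space.

We first describe the two sides of (1.1) and then state the applications. Earlier work is discussed in Remarks 1.7–1.9.

### Uniform K-homology

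A metric space $Z$ has *bounded geometry* if it is proper and, for all $R,\epsilon>0$, every $R$-ball is covered by a number of $\epsilon$-balls depending only on $R$ and $\epsilon$. A *net* in $Z$ is a uniformly discrete and coarsely dense subset. We fix such a space $Z$ and a net $X$. All Hilbert spaces are separable.

A set of operators is *uniformly approximable* if for every $\epsilon>0$ there is an $m$ such that each of its members lies within $\epsilon$ of an operator of rank at most $m$. Let $\mathrm{Lip}_{L,R}$ be the set of $L$-Lipschitz functions on $Z$ of norm at most $1$ whose support has diameter at most $R$.

Let $\rho\colon C_0(Z)\to B(H)$ be a representation. We usually omit $\rho$ from formulas. An operator $T$ on $H$ is

- *uniformly locally compact* if $\{fT,Tf\mid f\in\mathrm{Lip}_{L,R}\}$ is uniformly approximable for all $L,R$;
- *uniformly pseudolocal* if $\{[T,f]\mid f\in\mathrm{Lip}_{L,R}\}$ is uniformly approximable for all $L,R$.

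A *uniform Fredholm module* of degree $1$ is a triple $(H,\rho,T)$ such that $T$ is uniformly pseudolocal and $T^2-1$ and $T-T^*$ are uniformly locally compact. In degree $0$ one also requires a grading of $H$ for which $\rho$ is even and $T$ is odd.

The abelian group $K^u_j(Z)$ is generated by the unitary equivalence classes of uniform Fredholm modules of degree $j$. The relations are additivity under direct sums and invariance under *operator homotopies*, that is, norm continuous deformations of $T$. A module is *degenerate* if $[T,f]$, $(T^2-1)f$ and $(T-T^*)f$ vanish for all $f$. Degenerate modules represent zero by the Eilenberg swindle.

### The index map and Paschke duality

A *$Z$-module* is a Hilbert space with a non-degenerate representation of $C_0(Z)$. It is *ample* if no non-zero function acts compactly. An operator $T$ between $Z$-modules has *finite propagation* if there is an $s$ such that $fTg=0$ whenever the supports of $f$ and $g$ are more than $s$ apart. The *uniform Roe algebra* $C^*_u(X)$ is the closure of the finite propagation operators on $\ell^2(X)$.

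For a $Z$-module $H$ we consider the following norm closures:

- $D(H)$, of the uniformly pseudolocal operators of finite propagation;
- $C(H)$, of the uniformly locally compact operators of finite propagation;
- $\mathcal M(H)$, of the finite propagation operators $\ell^2(X)\to H$.

Then $C(H)$ is an ideal in $D(H)$, and $\mathcal M(H)$ is a Hilbert $C^*_u(X)$-module whose algebra of compact operators is $C(H)$, see Lemma 2.3. This gives a homomorphism
$$K_*(C(H))\to K_*(C^*_u(X)).\tag{1.2}$$

We call $(H,\rho,T)$ *normalized* if $\rho$ is non-degenerate and $T$ is self-adjoint of finite propagation. By Lemma 2.2 it suffices to consider such modules. In this case $T$ is invertible in $D(H)/C(H)$ and has the usual boundary class in $K_j(C(H))$. Applying (1.2) gives
$$\mathrm{ind}_Z\colon K^u_j(Z)\to K_j(C^*_u(X)).$$
This is the index map of [Špa09, Sec. 9], written with a Hilbert module in place of a choice of bases.

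**Theorem 1.1.** *Let $H_0$ be an ample $Z$-module.*

1. *Every $Z$-module $H$ admits an isometry $V\colon H\to H_0$ of finite propagation such that $\{Vf-fV\mid f\in \mathrm{Lip}_{L,R}\}$ is uniformly approximable for all $L,R$.*
2. *There is a canonical isomorphism $K_{j+1}(D(H_0)/C(H_0))\cong K^u_j(Z)$.*

The proof is given in Section 3.

### The coarse groupoid

A *partial translation* of $X$ is a bijection between two subsets of $X$ which moves points by a bounded distance. The *coarse groupoid* $G(X)$ of [STY02] is an étale groupoid with unit space $\beta X$. It contains $X\times X$ as a dense open subgroupoid, and its compact open bisections are the closures of the graphs of partial translations. Its reduced $C^*$-algebra is $C^*_u(X)$.

Consider the bounded, uniformly equicontinuous families $(a_x)_{x\in X}$ of functions on $Z$ for which there is an $R$ with $\operatorname{supp}(a_x)\subseteq B(x,R)$ for all $x$. We let $\mathcal A(Z)$ be their closure in $\ell^\infty(X,C_0(Z))$. This is an algebra over $\ell^\infty(X)=C(\beta X)$. Partial translations act on it by relabelling the index, which makes it a $G(X)$-algebra.

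Choose $r>0$ such that $X$ is $r/2$-dense in $Z$, and set
$$g_x:=\max\{0,r-d(x,-)\},\qquad c_x:=g_x\Big/\Big(\sum_{y\in X}g_y^2\Big)^{1/2}.$$
Then $c=(c_x)_x$ belongs to $\mathcal A(Z)$ and $\sum_xc_x^2=1$. The matrix $p:=(c_xc_y)_{x,y}$ is a projection in $\mathcal A(Z)\rtimes_rG(X)$. Reduced descent [LG99], followed by compression with $p$, defines
$$\mu_Z\colon KK_j^{G(X)}(\mathcal A(Z),\ell^\infty(X))\to K_j(C^*_u(X)).$$

**Theorem 1.2.** *For every metric space $Z$ of bounded geometry and every net $X$ in $Z$ there is an isomorphism $\Phi$ as in (1.1) such that $\mu_Z\circ\Phi=\mathrm{ind}_Z$.*

We construct $\Phi$ and prove its surjectivity in Section 4. Injectivity is shown in Section 5, and the proof is completed in Section 6.

The construction rests on the following observation. The space $\ell^\infty(X,H)$ of *all* bounded families of vectors is a Hilbert $\ell^\infty(X)$-module, and its compact operators are exactly the bounded, uniformly approximable families of operators. So a uniform Fredholm module is already a Kasparov cycle, on a module which is not countably generated. What remains is to pass to countably generated submodules and to compare the two equivalence relations.

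### Assembly maps

Now let $X$ be any uniformly discrete metric space of bounded geometry. The Rips complex $P_d(X)$ consists of the probability measures on $X$ whose support has diameter at most $d$. We give it the Kantorovich metric
$$d(\nu,\nu'):=\sup\{\,|\nu(f)-\nu'(f)| \mid f\colon X\to\mathbb R\text{ is $1$-Lipschitz}\,\}.$$
This metric induces the usual uniform structure. It makes $P_d(X)$ a space of bounded geometry with net $X$. The index maps define the *rough assembly map*
$$\mu^u_X\colon \operatorname*{colim}_{d}K^u_*(P_d(X))\to K_*(C^*_u(X)).$$
The *rough Baum–Connes conjecture* for $X$, also called the uniform coarse Baum–Connes conjecture, asserts that $\mu^u_X$ is an isomorphism [Eng19, Sec. 2.5].

**Theorem 1.3.** *The maps $\Phi$ induce an isomorphism*
$$\operatorname*{colim}_{d}K^u_*(P_d(X))\cong K^{\mathrm{top}}_*(G(X))$$
*which identifies $\mu_X^u$ with the Baum–Connes assembly map of $G(X)$ with trivial coefficients.*

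**Theorem 1.4.** *The rough Baum–Connes conjecture holds for every uniformly discrete metric space of bounded geometry which coarsely embeds into a Hilbert space.*

This covers all such spaces with property A, and in particular those of finite asymptotic dimension.

**Corollary 1.5.** *Let $\Gamma$ be a countable group with a proper left-invariant metric. Then $\mu^u_\Gamma$ is isomorphic to the assembly map*
$$K_*^{\mathrm{top}}(\Gamma;\ell^\infty(\Gamma))\to K_*(\ell^\infty(\Gamma)\rtimes_r\Gamma).$$

**Corollary 1.6.** *Let $Z$ be a uniformly contractible, connected simplicial complex of bounded valence with vertex set $X$. If $Z$ coarsely embeds into a Hilbert space, then $\mathrm{ind}_Z\colon K_*^u(Z)\to K_*(C_u^*(X))$ is an isomorphism.*

These four statements are proved in Section 7.

### Further remarks

**Remark 1.7.** Špakula proved Corollary 1.5 for torsion-free groups [Špa09, Cor. 10.3] and expected that this assumption could be dropped. His form of Paschke duality uses a colimit over all representations, which Theorem 1.1 removes. Engel [Eng19] developed products and Poincaré duality for uniform $K$-homology, and Lyko [Lyk26] developed a relative version.

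The non-uniform counterparts of Corollary 1.5, Theorem 1.3 and Theorem 1.4 are due to Yu [Yu95], to Skandalis–Tu–Yu [STY02], and to Yu [Yu00]. The coefficient algebra in that setting is $\ell^\infty(X,\mathcal K)$. Guo [Guo26] treats an equivariant version, and Mao [Mao26] studies Paschke duality and index maps for second countable étale groupoids. ∎

**Remark 1.8.** The analytic input to Theorem 1.4 is Tu's theorem [Tu99], which we use as a black box. Our contribution is the identification of the domain and of the assembly map.

Some hypothesis on $X$ is necessary. For an expander of large girth, the projection onto the locally constant functions belongs to $C^*_u(X)$. Its class in the Roe algebra is not in the image of the coarse assembly map [WY12], see also [HLS02]. Forgetting uniformity shows that its class is not in the image of $\mu^u_X$ either. ∎

**Remark 1.9.** Several of our arguments adapt classical ones. Diagonalization by nested partitions, used in Section 3, is familiar from the Weyl–von Neumann–Berg theorem, see [Voi79]. Section 5 follows Kasparov's proof of homotopy invariance [Kas80], using connections as in [Ska84]. Engel previously adapted Kasparov's method to uniform $K$-homology [Eng19], and we prove the version needed for equivariant homotopies. The calculation in Section 6 is modelled on [Roe02], and the proof of Corollary 1.6 on [HR95]. ∎

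## 2 Families indexed by a net

We write $\mathcal A:=\mathcal A(Z)$ and $G:=G(X)$. A *family* always means a norm-bounded family indexed by $X$. Families are multiplied componentwise, and a single operator is regarded as a constant family.

For a partial translation $\tau$ and a family $b$ we set $\tau(b)_{\tau x}:=b_x$, and $\tau(b)_y:=0$ for $y$ outside the range of $\tau$. Thus $\tau(bb')=\tau(b)\tau(b')$, and $\tau(1)$ is the characteristic function of the range. By bounded geometry, each set $\{(x,y)\in X\times X\mid d(x,y)\le R\}$ is a finite disjoint union of graphs of partial translations.

For families of Hilbert space operators we write $b\equiv b'$ if $b-b'$ is uniformly approximable. The uniformly approximable families form a closed ideal $\mathcal J(H)$ in $\ell^\infty(X,B(H))$.

Let $E$ be a Hilbert space or a Hilbert $C([0,1])$-module with a representation of $C_0(Z)$. A family $b$ of vectors in $E$, or of operators with values in $E$, is *$R$-supported* if $fb_x=b_x$ whenever $f\in C_c(Z)$ equals $1$ on $B(x,R)$. It is *boundedly supported* if it is $R$-supported for some $R$. We use the same terms for families of functions.

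**Lemma 2.1.**

1. *There is a countable set $\mathcal A_0$ of boundedly supported elements of $\mathcal A$ whose $\ell^\infty(X)$-linear span is dense in $\mathcal A$.*
2. *An operator $T$ is uniformly pseudolocal if and only if $[T,a]\equiv0$ for all $a\in\mathcal A$. It is uniformly locally compact if and only if $Ta\equiv0\equiv aT$ for all $a\in\mathcal A$.*

*Proof.* Fix $L,R,\epsilon>0$. Let $\Lambda_x$ be the set of $L$-Lipschitz functions of norm at most $1$ supported in $B(x,R)$. This ball has an $\epsilon/4L$-dense subset whose size is bounded independently of $x$. Two members of $\Lambda_x$ which are $\epsilon/2$-close on this subset are $\epsilon$-close everywhere. Hence $\Lambda_x$ has an $\epsilon$-dense subset $\{a_x^1,\dots,a^m_x\}$ with $m$ independent of $x$.

The families $a^l$ belong to $\mathcal A$, and every member of $\bigcup_x\Lambda_x$ is $\epsilon$-close to a component of one of them. Moreover, every family in $\prod_x\Lambda_x$ is $\epsilon$-close to $\sum_l1_{X_l}a^l$ for a partition $X=\bigsqcup_l X_l$.

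Each set $\mathrm{Lip}_{L,R'}$ is contained in $\bigcup_x\Lambda_x$ for large $R$. By infimal convolution, the boundedly supported, uniformly Lipschitz families are dense in $\mathcal A$. Both assertions follow. ∎

Let $E_0$ be the closure of $C_0(Z)E$. The map
$$V_c\colon E_0\to\ell^2(X)\otimes E,\qquad \eta\mapsto(c_x\eta)_x,$$
is an adjointable isometry. The *average* of a family $b$ of adjointable operators on $E$ is
$$\langle b\rangle:=V_c^*bV_c=\sum_xc_xb_xc_x .$$
It is an operator of finite propagation on $E_0$, of norm at most $\|b\|$. If $E$ is a Hilbert space, we extend it by zero to $E$.

Given $R$, choose partial translations $\tau_1,\dots,\tau_m$ whose graphs partition $\{(x,y)\mid d(x,y)\le R+r\}$. For every $R$-supported family $b'$ we then have
$$\langle b\rangle b'=\sum_i\tau_i(cbc)\,b',\qquad \sum_i\tau_i(c)^2\,b'=b'.\tag{2.1}$$
Indeed, $c_xb'_y=0$ unless $d(x,y)\le R+r$.

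**Lemma 2.2.**

1. *On a $Z$-module, an operator $S$ of finite propagation is uniformly locally compact as soon as $Sa\equiv0$ for all $a\in\mathcal A$. In the closure of the finite propagation operators, the uniformly locally compact ones form an ideal.*
2. *If $T$ is uniformly pseudolocal, then $\langle T\rangle-T$ is uniformly locally compact.*
3. *Replacing $T$ by $\langle(T+T^*)/2\rangle$ and $H$ by $\overline{C_0(Z)H}$ turns a uniform Fredholm module into a normalized one with the same class. This operation respects direct sums, unitary equivalences and operator homotopies.*

*Proof.* If $S$ has finite propagation and $a$ is boundedly supported, then $aS=aSa'$ and $Sa=a'Sa$ for some $a'\in\mathcal A$. This gives Assertion 1.

For boundedly supported $a$, formula (2.1) gives
$$\langle T\rangle a=\sum_i\tau_i(c)T\tau_i(c)a\equiv Ta .$$
Applying this also to $T^*$ proves Assertion 2.

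Consequently the linear path from $T$ to $\langle(T+T^*)/2\rangle$ is an operator homotopy. Its endpoint is the sum of a normalized module and a module with zero representation. This gives Assertion 3. ∎

For a $Z$-module $H$, let $\mathcal E(H)$ be the closure in $\ell^\infty(X,H)$ of the boundedly supported families. It is a Hilbert $\ell^\infty(X)$-module. It is preserved by $\mathcal A$, by partial translations, and by operators of finite propagation. We write $\mathbb K(-)$ for the compact operators on a Hilbert module.

**Lemma 2.3.** *We have $\mathbb K(\mathcal E(H))=\overline{\mathcal A\,\mathcal J(H)\,\mathcal A}$ and $\mathbb K(\mathcal M(H))=C(H)$.*

*Proof.* The components of an elementary operator $\theta_{\xi,\eta}$ on $\mathcal E(H)$ have rank at most one. Conversely, by the singular value decomposition, a family of operators of rank at most $m$ is a sum of $m$ families $\theta_{\xi,\eta}$ with $\xi,\eta\in\ell^\infty(X,H)$. Since $\mathcal E(H)=\overline{\mathcal A\,\ell^\infty(X,H)}$, the first equality follows.

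The algebra $\mathbb K(\mathcal M(H))$ is the closed span of $\mathcal M(H)\mathcal M(H)^*$. If $v\colon\ell^2(X)\to H$ has finite propagation, then the rank of $fv$ is bounded in terms of the diameter of $\operatorname{supp}f$. Hence this span is contained in $C(H)$.

Conversely, let $S$ be uniformly locally compact of finite propagation. Regarding partial translations as operators on $\ell^2(X)$, we have a finite sum
$$V_cSV_c^*=\sum_i k_i\tau_i,\qquad k_i:=c\,S\,\tau_i(c)\in\mathbb K(\mathcal E(H)).$$
For $\xi\in\mathcal E(H)$ define $\operatorname{diag}(\xi)\colon\ell^2(X)\to\ell^2(X)\otimes H$ by $\delta_x\mapsto\delta_x\otimes\xi_x$. Then $S$ is a limit of sums of operators
$$V_c^*\operatorname{diag}(\xi)\cdot\big(V_c^*\tau_i^*\operatorname{diag}(\eta)\big)^* .$$
These belong to $\mathcal M(H)\mathcal M(H)^*$. ∎

## 3 Absorbing modules and Paschke duality

We call an isometry between $Z$-modules a *covering isometry* if it has the two properties in Theorem 1.1.1. Covering isometries are closed under composition. A $Z$-module is *diagonal* if it has an orthonormal basis $(e_i)$ such that $fe_i=f(z_i)e_i$ for suitable points $z_i\in Z$.

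**Proposition 3.1.** *For every $Z$-module $(H,\rho)$ there is a diagonal representation $\delta$ on $H$ such that the identity is a covering isometry between $(H,\rho)$ and $(H,\delta)$.*

*Proof.* Choose Borel partitions $\mathcal P_0,\mathcal P_1,\dots$ of $Z$, each refining the previous one, with the following properties. The cells of $\mathcal P_k$ have diameter at most $2^{-k}$, and every $R$-ball meets at most $m(k,R)$ of them. By bounded geometry, common refinements of partitions subordinate to maximal $2^{-k-1}$-separated sets have these properties.

Write $H=\bigoplus_{n\ge0}L^2(Z,\mu_n)$ with finite measures $\mu_n$. In the $n$-th summand take the orthonormal basis consisting of

- the normalized characteristic functions of the cells of $\mathcal P_n$ of positive measure;
- for each $k\ge n$ and each $C\in\mathcal P_k$, an orthonormal basis of the $\mathcal P_{k+1}$-step functions on $C$ with integral zero.

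Each basis vector $e$ thus comes with a level $k_e\ge n$ and a cell $C_e\in\mathcal P_{k_e}$ outside of which it vanishes. Choose $z_e\in C_e$, and set $\delta(f)e:=f(z_e)e$ for bounded Borel functions $f$. The representations $\rho$ and $\delta$ agree on the characteristic functions of the cells of $\mathcal P_0$. So the identity has finite propagation.

Let $f\in\mathrm{Lip}_{L,R}$ and fix $k$. Choose a $\mathcal P_k$-step function $f_k$ with $\|f-f_k\|\le L2^{-k}$ which vanishes outside a ball of radius $R+1$. We have $\rho(f_k)e=\delta(f_k)e$ if $k_e\ge k$, and also if $C_e$ misses this ball.

The remaining basis vectors lie in the summands with $n<k$. They are $\mathcal P_k$-step functions supported in a ball of radius $R+2$, so there are at most $k\,m(k,R+2)$ of them. Hence $\rho(f)-\delta(f)$ lies within $2L2^{-k}$ of an operator of rank at most $k\,m(k,R+2)$. ∎

*Proof of Theorem 1.1.1.* By Proposition 3.1 we may assume that $H$ and $H_0$ are diagonal. This does not affect ampleness. Denote the bases by $(e_i)_{i\geq 1}$ and $(e'_m)$, and the corresponding points by $z_i$ and $z'_m$.

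Since $H_0$ is ample, every non-empty open set contains $z'_m$ for infinitely many $m$. Choose distinct indices $m_i$ with $d(z_i,z'_{m_i})\le2^{-i}$, and set $Ve_i:=e'_{m_i}$. Then $V$ is an isometry of finite propagation. For every $L$-Lipschitz $f$ and every $n$, the operator $Vf-fV$ lies within $L2^{-n}$ of an operator of rank at most $n$. ∎

*Proof of Theorem 1.1.2.* Set $Q(H):=D(H)/C(H)$. A covering isometry $V\colon H\to H'$ induces $\operatorname{Ad}_V\colon Q(H)\to Q(H')$. Two such isometries $V,V'$ induce the same map on $K$-theory, because the partial isometry $V'V^*\in D(H')$ conjugates one homomorphism into the other. So the groups $K_*(Q(H))$ form a directed system. By Assertion 1, its colimit is $K_*(Q(H_0))$.

We define $\alpha\colon K_{j+1}(Q(H))\to K^u_j(Z)$ as in [HR00, Sec. 8.4]. A projection in $M_n(Q(H))=Q(H^n)$ with lift $P$ is sent to $(H^n,2P-1)$. A unitary with lift $U$ is sent to
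$$\left(H^n\oplus H^n,\begin{pmatrix}0&U^*\\U&0\end{pmatrix}\right).$$
The map $\alpha$ is compatible with inclusions of direct summands, since these only add degenerate modules. For a covering isometry $V\colon H\to H'$, the two resulting isometries $H\to H\oplus H'$ induce the same map on $K$-theory. Hence $\alpha$ is compatible with $V$, and so it is defined on the colimit.

We construct the inverse on normalized modules. In degree $1$ we send $(H,\rho,T)$ to $[(1+T)/2]\in K_0(Q(H))$.

In degree $0$ let $U\colon H^+\to H^-$ be the component of $T$. Choose a $Z$-module $K$ and a unitary equivalence of representations $w\colon H^-\oplus K\to H^+\oplus K$. For example, $K=(H^+\oplus H^-)^{\oplus\infty}$ works. We send the module to
$$[w(U\oplus1)]\in K_1(Q(H^+\oplus K)).$$
Two choices of $w$ differ by a unitary in the commutant of $C_0(Z)$. This commutant is a von Neumann algebra contained in $D(H^+\oplus K)$, so the class does not depend on $w$. Replacing $(K,w)$ by $(K\oplus K',w\oplus1)$ does not change the class in the colimit, so it does not depend on $K$ either.

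These assignments respect the relations of $K_j^u(Z)$. By construction and Lemma 2.2.2, they are inverse to $\alpha$. ∎

## 4 Construction of the comparison map

We first spell out Le Gall's cycles [LG99] for the groupoid $G$. Let $I$ be a point or the interval $[0,1]$, and set $B_I:=\ell^\infty(X)\otimes C(I)$.

Let $\mathcal E$ be a $G$-equivariant Hilbert $B_I$-module. The subgroupoid $X\times X$ identifies its fibres over the points of $X$ with a single Hilbert $C(I)$-module $E$. Since $X$ is open, discrete and dense in $\beta X$, the module $\mathcal E$ embeds isometrically into $\ell^\infty(X,E)$ and contains the finitely supported families. Its image is invariant under partial translations. Conversely, such an invariant Hilbert $B_I$-submodule is $G$-equivariant, because the compact open bisections cover $G$.

An equivariant representation of $\mathcal A$ on $\mathcal E$ acts componentwise through a single representation $\rho$ of $C_0(Z)$ on $E$. An adjointable operator on $\mathcal E$ is a family $F=(F_x)_x$.

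A *cycle over $I$* is a triple $(\mathcal E,\rho,F)$ such that $\mathcal E$ is countably generated and the operators
$$[F,a],\qquad (F^2-1)a,\qquad (F-F^*)a,\qquad (\tau(F)-\tau(1)F)a\tag{4.1}$$
belong to $\mathbb K(\mathcal E)$ for all $a\in\mathcal A$ and all partial translations $\tau$. Cycles of degree $0$ are graded, and those of degree $1$ are ungraded. The group $KK_j^G(\mathcal A,\ell^\infty(X))$ consists of the cycles over a point modulo homotopy, where a homotopy is a cycle over $[0,1]$.

For an inclusion $\mathcal E_0\subseteq\mathcal E_1$ of countably generated equivariant Hilbert $\ell^\infty(X)$-modules we will use the mapping cylinder
$$\operatorname{Cyl}(\mathcal E_0,\mathcal E_1):=\{\xi\in C([0,1],\mathcal E_1)\mid\xi(0)\in\mathcal E_0\},$$
compare [Bla98, Sec. 18.3]. It is a countably generated equivariant Hilbert $B_{[0,1]}$-module. Its compact operators are the norm continuous paths in $\mathbb K(\mathcal E_1)$ which start in $\mathbb K(\mathcal E_0)$.

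Let $(H,\rho,T)$ be a normalized uniform Fredholm module.

**Definition 4.1.** A closed submodule $\mathcal E$ of $\mathcal E(H)$ is *admissible* if:

1. it is countably generated and contains the finitely supported families;
2. it is preserved by $\mathcal A$, by $T$, by all partial translations, and by the grading if there is one;
3. $[T,a]$ and $(T^2-1)a$ belong to $\mathbb K(\mathcal E)$ for all $a\in\mathcal A$.

**Lemma 4.2.** *Every countable subset of $\mathcal E(H)$ is contained in an admissible submodule. Given an operator homotopy of normalized modules, one can choose this submodule admissible for all its members.*

*Proof.* For $a\in\mathcal A_0$ the families $[T,a]$ and $(T^2-1)a$ lie in $\mathcal J(H)$. They and their adjoints are boundedly supported. By Lemma 2.3 they lie in $\mathbb K(\mathcal E(H))$, and countably many vectors suffice to approximate all of them by sums of elementary operators.

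Add these vectors to the given subset, together with the families $\delta_x\otimes e$ for $x\in X$ and $e$ in a basis of $H$. Fix countably many partial translations such that each set $\{d\le R\}$ is covered by finitely many of their graphs. Close our countable set under these partial translations, $\mathcal A_0$, $T$ and the grading. Let $\mathcal E$ be its closed $\ell^\infty(X)$-linear span.

Every partial translation is a finite disjoint union of restrictions of the chosen ones, so it preserves $\mathcal E$. The conditions involving $\mathcal A$ follow from Lemma 2.1.1. For an operator homotopy $(T_s)$, perform the construction for all rational $s$ at once and use norm continuity. ∎

If $\mathcal E$ is admissible, then $(\mathcal E,\rho,T)$ is a cycle. We define
$$\Phi[H,\rho,T]:=[\mathcal E,\rho,T].$$
Any two admissible submodules lie in a third one. If $\mathcal E_0\subseteq\mathcal E_1$ are admissible, then the constant operator $T$ on $\operatorname{Cyl}(\mathcal E_0,\mathcal E_1)$ is a homotopy. So the class does not depend on $\mathcal E$. By Lemmas 2.2 and 4.2, $\Phi$ is a well-defined homomorphism.

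**Remark 4.3.** Let $Z$ and $Z'$ contain the same net $X$, and let $h\colon Z\to Z'$ be a uniformly continuous coarse map which fixes $X$ pointwise. Then $h$ induces an equivariant homomorphism $\mathcal A(Z')\to\mathcal A(Z)$. By Lemma 2.1.2 it also induces $h_*\colon K_*^u(Z)\to K_*^u(Z')$. An admissible submodule for $Z$ is admissible for $Z'$. Hence $\Phi$ is natural for such maps. ∎

Now let $(\mathcal E,\rho,F)$ be a cycle over $I$. We set
$$\mathcal E_0:=\overline{\mathcal A\mathcal E}\subseteq\ell^\infty(X,E_0),\qquad T:=\langle (F+F^*)/2\rangle .$$

**Proposition 4.4.** *The triple $(\mathcal E_0,\rho,T)$ is a cycle. If $I$ is a point, then it is homotopic to $(\mathcal E,\rho,F)$.*

*Proof.* After a linear operator homotopy we may assume $F=F^*$. The module $\mathcal E_0$ is countably generated since $\mathcal A$ is $\sigma$-unital.

Let $a\in\mathcal A$ be boundedly supported. By (2.1),
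$$Ta=\sum_i\tau_i(c)\,\tau_i(F)\,\tau_i(c)\,a .$$
This is an adjointable operator on $\mathcal E$ with values in $\mathcal E_0$. In particular $T$ preserves $\mathcal E_0$. By (4.1) and (2.1), $Ta-Fa$ belongs to $\mathbb K(\mathcal E)$.

We regard $aT$ as the adjoint of $Ta^*$, and write $T^2a=(Ta')(Ta)$ for a suitable $a'\in\mathcal A$. It follows that $[T,a]$ and $(T^2-1)a$ belong to $\mathbb K(\mathcal E)$. Both are unchanged by multiplication on either side with a suitable element of $\mathcal A$, so they belong to $\mathbb K(\mathcal E_0)$. The last two operators in (4.1) vanish for $T$. This proves the first assertion.

Assume that $I$ is a point. For $t\in(0,1]$ define $u_t\in\mathcal A$ by
$$(u_t)_x(z):=\min\{1,\max\{0,t^{-1}-1-d(x,z)\}\},$$
and set
$$F_t:=u_tTu_t+(1-u_t^2)^{1/2}F(1-u_t^2)^{1/2},\qquad F_0:=T.$$
Then $F_1=F$, and $t\mapsto F_t-F$ is a bounded norm continuous path in $\mathbb K(\mathcal E)$ on $(0,1]$.

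If $\xi\in\mathcal E$ is boundedly supported, then $F_t\xi=T\xi$ for all small $t$. So $(F_t)$ defines a self-adjoint operator on $\operatorname{Cyl}(\mathcal E_0,\mathcal E)$. Likewise, for boundedly supported $a$ and fixed $\tau$, the operators (4.1) for $F_t$ agree with those for $T$ when $t$ is small. They are therefore compact on the cylinder, and $(F_t)$ is the required homotopy. ∎

For a cycle over a point we have $\mathbb K(\mathcal E_0)\subseteq\mathcal J(E_0)$. By Lemma 2.1.2, the triple $(E_0,\rho,T)$ is then a normalized uniform Fredholm module. We set
$$\Psi(\mathcal E,\rho,F):=[E_0,\rho,T]\in K^u_j(Z).\tag{4.2}$$

**Corollary 4.5.** *The homomorphism $\Phi$ is surjective.*

*Proof.* The submodule $\mathcal E_0$ is admissible for $(E_0,\rho,T)$. Hence $\Phi\Psi(\mathcal E,\rho,F)=[\mathcal E,\rho,F]$ by Proposition 4.4. ∎

## 5 Homotopy invariance

In this section we show that (4.2) only depends on the homotopy class of the cycle. Averaging commutes with evaluation at points of $[0,1]$. So by Proposition 4.4 it suffices to prove the following.

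**Proposition 5.1.** *Let $(\mathcal E,\rho,T)$ be a cycle of degree $j$ over $[0,1]$. Assume that $\mathcal E=\overline{\mathcal A\mathcal E}$ and that $T$ is a single self-adjoint operator of finite propagation on $E$. Then the evaluations of $(E,\rho,T)$ at $0$ and at $1$ have the same class in $K^u_j(Z)$.*

We use two classical results. The first concerns the group $K^0(C([0,1]))$, defined by graded Fredholm modules modulo unitary equivalence, direct sums and operator homotopies. By Kasparov's homotopy invariance theorem, the one-dimensional modules $\mathrm{ev}_0$ and $\mathrm{ev}_1$ have the same class in this group [HR00, Sec. 9.3]. The second is the technical theorem.

**Theorem 5.2** (Kasparov, see [Hig87]). *Let $J$ be a separable $C^*$-algebra. Let $A_1,A_2$ be separable $C^*$-subalgebras and $\Delta$ a separable subspace of its multiplier algebra. Assume that $A_1A_2\subseteq J$ and $[\Delta,A_1]\subseteq A_1$. Then there is a multiplier $0\le M\le1$ such that $MA_1$, $(1-M)A_2$ and $[M,\Delta]$ are contained in $J$.*

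We will construct a homomorphism $K^0(C([0,1]))\to K_j^u(Z)$ which sends $\mathrm{ev}_t$ to the evaluation of $(E,\rho,T)$ at $t$.

Let $(H',\sigma,F')$ be a graded Fredholm module over $C([0,1])$ with grading $\varepsilon$. We may assume that $\sigma$ is unital and $F'$ is self-adjoint. Indeed, compressing by $\sigma(1)$ and taking the real part respects the defining relations.

We form the $Z$-module $H:=E\otimes_\sigma H'$ and abbreviate $\mathcal J:=\mathcal J(H)$. We write $T$ for $T\otimes1$ and $\varepsilon$ for $1\otimes\varepsilon$. If $j=0$, then $\gamma$ denotes the operator on $H$ induced by the grading of $E$. If $j=1$, we set $\gamma:=1$.

For $\xi\in\mathcal E$ let $\hat\xi$ be the family of operators $H'\to H$ given by $h\mapsto\xi_x\otimes h$. The image $\mathcal K$ of $\mathbb K(\mathcal E)$ in $\ell^\infty(X,B(H))$ is the closed span of the families $\hat\xi\hat\eta^*$. Both $T$ and $\mathcal A$ multiply $\mathcal K$ into itself, and $[T,a]$ and $(T^2-1)a$ lie in $\mathcal K$.

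**Definition 5.3.** A *connection* for $F'$ is a self-adjoint operator $N$ of finite propagation on $H$ which anticommutes with $\varepsilon$, commutes with $\gamma$, and satisfies $N\hat\xi\equiv\hat\xi F'$ for all $\xi\in\mathcal E$.

The connections for $F'$ form a convex set.

**Lemma 5.4.** *Connections exist. For fixed $(H',\sigma)$ they can be chosen to depend norm continuously on $F'$.*

*Proof.* Kasparov's stabilization theorem provides an adjointable isometry $W\colon\mathcal E\to\ell^2\otimes B_{[0,1]}$. It induces isometries $W_x\colon H\to\ell^2\otimes H'$. Define the family $\tilde N$ by $\tilde N_x:=W_x^*(1\otimes F')W_x$.

The vector $W\xi$ is a limit of finite sums of vectors $\zeta=e\otimes b\otimes g$ with $e\in\ell^2$, $b\in\ell^\infty(X)$ and $g\in C([0,1])$. For such a vector,
$$(1\otimes F')\hat\zeta_x-\hat\zeta_xF'=b_x\,e\otimes[F',\sigma(g)].$$
These are bounded multiples of one compact operator. Hence $\tilde N\hat\xi\equiv\hat\xi F'$ for all $\xi\in\mathcal E$.

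Since $\mathcal E$ is invariant under partial translations, we also have $\tau(\tilde N)\hat\xi\equiv\hat\xi F'$ whenever $\tau(1)\xi=\xi$. Formula (2.1) now gives $\langle\tilde N\rangle\hat\xi\equiv\hat\xi F'$ for boundedly supported $\xi$, and these are dense in $\mathcal E$. Therefore
$$N:=\tfrac12\big(\langle\tilde N\rangle+\gamma\langle\tilde N\rangle\gamma\big)$$
is a connection. It depends linearly and contractively on $F'$. ∎

Let $\mathcal K^\perp$ be the $C^*$-algebra of families $b$ such that $b\mathcal K$ and $\mathcal Kb$ are contained in $\mathcal J$. Every connection satisfies
$$[N,\mathcal K]\subseteq\mathcal J,\qquad N^2-1,\ [N,T],\ [N,a]\in\mathcal K^\perp\quad(a\in\mathcal A).\tag{5.1}$$
The first two claims follow by testing on $\hat\xi\hat\eta^*$ and using that $F'^2-1$ is compact. The other two follow from the identity $[N,b]k=[N,bk]-b[N,k]$ and its adjoint.

**Definition 5.5.** A *separating operator* for $N$ is a uniformly pseudolocal operator $0\le M\le1$ of finite propagation on $H$ which commutes with $\varepsilon$ and $\gamma$ and has the following properties:

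1. $M\mathcal K\subseteq\mathcal J$, and $(1-M)[N,a]\in\mathcal J$ for all $a\in\mathcal A$.
2. The operators $(1-M)(N^2-1)$, $(1-M)[N,T]$, $[M,T]$ and $[M,N]$ are uniformly locally compact.

The separating operators for $N$ form a convex set.

**Lemma 5.6.** *Let $(N_s)_{s\in[0,1]}$ be a norm continuous path, where $N_s$ is a connection for a Fredholm module $(H',\sigma,F'_s)$. Then the $N_s$ have a common separating operator.*

*Proof.* We first construct a family with the analogous properties, and then average it.

Since $\mathcal E$ is countably generated and $C([0,1])$ is separable, $\mathcal K$ has a countable subset with dense $\ell^\infty(X)$-linear span. Let $P$ be the separable $C^*$-algebra generated by this subset, $\mathcal A_0$, $T$, all $N_s$, and $c_0(X,\mathbb K(H))$. Set
$$J:=P\cap\mathcal J,\qquad A_1:=P\cap(\mathcal K+\mathcal J),\qquad A_2:=P\cap\mathcal K^\perp,$$
and let $\Delta$ be spanned by $\mathcal A_0$, $T$ and the $N_s$.

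The algebra $c_0(X,\mathbb K(H))$ is an essential ideal in $J$. So the multiplier algebra of $J$ lies between $P$ and $\ell^\infty(X,B(H))$. By (5.1), Theorem 5.2 applies and yields a family $0\le\tilde M\le1$. By $\ell^\infty(X)$-linearity and density, for every $N=N_s$ and $a\in\mathcal A$ we have
$$\begin{gathered}\tilde M\mathcal K\subseteq\mathcal J,\qquad [\tilde M,a]\equiv[\tilde M,T]\equiv[\tilde M,N]\equiv0,\\ (1-\tilde M)b\equiv0\quad\text{for } b\in\{N^2-1,\ [N,T],\ [N,a]\}.\end{gathered}\tag{5.2}$$

These properties are preserved under conjugation by $\varepsilon$ and $\gamma$. After averaging over these conjugations, we may assume that $\tilde M$ commutes with both. Moreover, $\mathcal A$, $\mathcal K$ and $\mathcal J$ are invariant under partial translations, and $T$ and $N$ are constant families. Hence every translate $\tau(\tilde M)$ satisfies (5.2) with $\tau(1)$ in place of $1$.

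We claim that $M:=\langle\tilde M\rangle$ is a separating operator for $N$. By density and Lemma 2.2.1, it suffices to test on boundedly supported $a\in\mathcal A$ and $k\in\mathcal K$. Choose $R$ so large that $k$ and the products of $a$ with at most two factors $T$ or $N$ are $R$-supported. With $\tau_i$ as in (2.1), set
$$e_i:=\tau_i(c)^2,\qquad M_i:=\tau_i(\tilde M),\qquad M':=\sum_ie_iM_i .$$
For every $R$-supported $b$ we have
$$Mb\equiv M'b,\qquad (1-M)b\equiv\sum_ie_i(\tau_i(1)-M_i)b.$$

The first relation and its adjoint give $Mk\equiv0$ and $[M,a]\equiv[M',a]\equiv0$. The second relation gives $(1-M)b\equiv0$ when $b$ is one of $[N,a]$, $(N^2-1)a$ and $[N,T]a$. Since $[e_i,T]\in\mathcal K$, we get
$$[M,T]a\equiv[M',T]a\equiv\sum_i[e_i,T]M_ia\equiv0 .$$
Finally, the adjoint of the last relation in (5.2) gives $[e_i,N]M_i\equiv[e_i,N]$. Therefore
$$[M,N]a\equiv[M',N]a\equiv\sum_i[e_i,N]M_ia\equiv\Big[\sum_ie_i,N\Big]a=0,$$
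where the last equality holds by (2.1). ∎

*Proof of Proposition 5.1.* For a connection $N$ with separating operator $M$, set
$$S(N,M):=M^{1/2}T\varepsilon+(1-M)^{1/2}N .$$
If $j=0$, this operator is odd for the grading $\gamma\varepsilon$. It is uniformly pseudolocal, because
$$[S(N,M),a]\equiv M^{1/2}[T,a]\varepsilon+(1-M)^{1/2}[N,a]\equiv0 .$$

We now calculate modulo the ideal of Lemma 2.2.1. In the quotient, $M$ commutes with $T$ and $N$, and $M(T^2-1)=0$. Hence $S(N,M)$ is self-adjoint there, and its square is
$$MT^2+(1-M)N^2+M^{1/2}(1-M)^{1/2}[N,T]\varepsilon=1 .$$
So $(H,\rho,S(N,M))$ is a uniform Fredholm module of degree $j$.

Its class does not depend on the choices. Given $(N_0,M_0)$ and $(N_1,M_1)$, let $M$ be a common separating operator for the segment from $N_0$ to $N_1$. Linear interpolation in one argument at a time gives operator homotopies
$$S(N_0,M_0)\sim S(N_0,M)\sim S(N_1,M)\sim S(N_1,M_1).$$

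By Lemmas 5.4 and 5.6, an operator homotopy of $F'$ induces an operator homotopy of $S(N,M)$. The construction also respects unitary equivalences and direct sums. We thus obtain a homomorphism
$$K^0(C([0,1]))\to K^u_j(Z).$$

For $\mathrm{ev}_t$ we have $H'=\mathbb C$, $F'=0$, $\varepsilon=1$ and $\mathcal K\subseteq\mathcal J$. We may then take $N=0$ and $M=1$, which gives the evaluation of $(E,\rho,T)$ at $t$. Since $[\mathrm{ev}_0]=[\mathrm{ev}_1]$, the proposition follows. ∎

**Corollary 5.7.** *The homomorphism $\Phi$ is injective.*

*Proof.* By Proposition 5.1, $\Psi$ defines a homomorphism on $KK_j^G(\mathcal A,\ell^\infty(X))$. For a normalized module we have $\Psi\Phi[H,\rho,T]=[H,\rho,\langle T\rangle]$. This equals $[H,\rho,T]$ by Lemma 2.2. ∎

## 6 Comparison of the index maps

Together with Corollaries 4.5 and 5.7, the next proposition completes the proof of Theorem 1.2.

**Proposition 6.1.** *We have $\mu_Z\circ\Phi=\mathrm{ind}_Z$.*

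*Proof.* Let $(H,\rho,T)$ be normalized and let $\mathcal E$ be admissible. The reduced descent of $(\mathcal E,\rho,T)$ is the Hilbert module $\mathcal F:=\mathcal E\otimes_{\ell^\infty(X)}C^*_u(X)$ with the operator $T\otimes1$.

Since $C^*_u(X)$ acts faithfully on $\ell^2(X)$, the assignment $\xi\otimes u\mapsto\operatorname{diag}(\xi)u$ identifies $\mathcal F$ with a closed space of operators $\ell^2(X)\to\ell^2(X)\otimes H$. In this picture $T$ and $\mathcal A$ act diagonally on $\ell^2(X)\otimes H$, and partial translations act on the first factor. So the projection $p=(c_xc_y)_{x,y}$ acts as $V_cV_c^*$.

Consequently $V_c^*$ identifies $p\mathcal F$ with the closed submodule $\mathcal M':=V_c^*\mathcal F$ of $\mathcal M(H)$. It takes $p(T\otimes1)p$ to $\langle T\rangle$. Thus $\mu_Z\Phi[H,\rho,T]$ is the index of $\langle T\rangle$ on $\mathcal M'$. This index is the image of the boundary class of $\langle T\rangle$ under
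$$K_j(\mathbb K(\mathcal M'))\to K_j(C^*_u(X)).\tag{6.1}$$

Since $\mathcal E$ contains the finitely supported families, $\mathcal M'\ell^2(X)$ is total in $H$. Hence the adjointable operators on $\mathcal M'$ act faithfully on $H$, and $\mathbb K(\mathcal M')\subseteq C(H)$. The map (6.1) is the composition of the map induced by this inclusion with (1.2).

By naturality of boundary maps, the index is therefore the image under (1.2) of the boundary class of $\langle T\rangle$ in $K_j(C(H))$. Since $\langle T\rangle-T\in C(H)$, it equals $\mathrm{ind}_Z[H,\rho,T]$. ∎

## 7 Rips complexes and assembly maps

Let $X$ be uniformly discrete of bounded geometry, and let $G=G(X)$. We recall the model of the assembly map from [STY02, Sec. 4].

The space $P_d(G)$ consists of the probability measures on single range fibres of $G$ such that $g^{-1}h$ lies in the closure of $\{(x,y)\mid d(x,y)\le d\}$ for all $g,h$ in the support. It carries the weak-$*$ topology, and its fibre over a point of $X$ is $P_d(X)$. One has
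$$K_*^{\mathrm{top}}(G)=\operatorname*{colim}_dKK_*^G(C_0(P_d(G)),\ell^\infty(X)).$$
The assembly map is reduced descent followed by compression with the projection associated to a cut-off function.

**Lemma 7.1.** *Restriction to the fibres over $X$ is an isomorphism of $G$-algebras $C_0(P_d(G))\cong\mathcal A(P_d(X))$.*

*Proof.* A point of $P_d(G)$ over $\omega\in\beta X$ is a convex combination of germs at $\omega$ of finitely many partial translations. It is the limit of the same combinations over the points $x\to\omega$. Hence $X\times P_d(X)$ is dense in $P_d(G)$, and restriction is isometric.

By the Stone–Weierstrass theorem, $C_0(P_d(G))$ is generated by the functions $\nu\mapsto\nu(U)$ for compact open bisections $U$. Their restrictions are the families
$$q^\tau_x(\nu):=\nu(\{\tau x\}),$$
where $\tau$ is a partial translation and $q^\tau_x:=0$ outside its domain. These families belong to $\mathcal A(P_d(X))$. We must show that they generate it.

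Let $a$ be an $R$-supported, uniformly Lipschitz family. Choose $\tau_1,\dots,\tau_m$ whose graphs partition $\{(x,y)\mid d(x,y)\le R+d\}$, and set
$$q_x:=(q_x^{\tau_1},\dots,q_x^{\tau_m})\colon P_d(X)\to[0,1]^m.$$

If $a_x(\nu)\ne0$, then $\nu$ is supported in $B(x,R+d)$. In this case $\|q_x\nu\|_1=1$, and for every $\nu'$ we have
$$\|\nu-\nu'\|_1\le2\|q_x\nu-q_x\nu'\|_1 .$$
If $\|\nu-\nu'\|_1<2$, then the two supports meet, so the distance between $\nu$ and $\nu'$ is at most $d\,\|\nu-\nu'\|_1$. Since $a$ is also bounded, there is a constant $L$ such that
$$|a_x(\nu)-a_x(\nu')|\le L\|q_x\nu-q_x\nu'\|_1,\qquad|a_x(\nu)|\le L\|q_x\nu\|_1$$
for all $x,\nu,\nu'$.

By Lipschitz extension we can write $a_x=h_x\circ q_x$ with uniformly Lipschitz functions $h_x$ on $[0,1]^m$ which vanish at $0$. These functions form a precompact set. So they can be approximated, to any given accuracy, by finitely many polynomials without constant term. Multiplying $q^\tau$ by the characteristic function of a subset of $X$ amounts to restricting $\tau$. Hence $a$ lies in the $C^*$-algebra generated by the $q^\tau$. ∎

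*Proof of Theorem 1.3.* Apply Theorem 1.2 to $Z=P_d(X)$ and use Lemma 7.1. The element $c^2$ is a cut-off function on $P_d(G)$, and $p$ is the associated projection. So $\mu_{P_d(X)}$ is the $d$-th component of the assembly map of $G$. By Remark 4.3 the isomorphisms $\Phi$ are compatible with the inclusions of Rips complexes. We conclude by taking the colimit over $d$. ∎

We now use the following known result.

**Theorem 7.2** ([STY02], [Tu99]). *If $X$ coarsely embeds into a Hilbert space, then the assembly map $K^{\mathrm{top}}_*(G(X))\to K_*(C^*_r(G(X)))$ is an isomorphism.*

By [STY02, Thm. 5.4], the hypothesis means that $G(X)$ acts properly on a continuous field of affine Hilbert spaces. Tu [Tu99] proves the Baum–Connes conjecture with coefficients for groupoids with such an action. The reduction from $G(X)$ to a second countable groupoid is carried out in [STY02, Sec. 3–5].

*Proof of Theorem 1.4.* Combine Theorems 1.3 and 7.2. ∎

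*Proof of Corollary 1.5.* We have $G(\Gamma)\cong\beta\Gamma\rtimes\Gamma$ by [STY02, Prop. 3.4], and hence $P_d(G(\Gamma))\cong\beta\Gamma\times P_d(\Gamma)$. A $G(\Gamma)$-cycle for the pair $(C_0(P_d(G(\Gamma))),\ell^\infty(\Gamma))$ is the same thing as a $\Gamma$-cycle for the pair $(C_0(P_d(\Gamma)),\ell^\infty(\Gamma))$.

Descent gives the same Hilbert module and operator in both descriptions. A cut-off function on $P_d(\Gamma)$ pulls back to one on $P_d(G(\Gamma))$. So the two assembly maps agree, and Theorem 1.3 applies. ∎

*Proof of Corollary 1.6.* Give $X$ the edge path metric and regard $Z$ as a subcomplex of $P_1(X)$. By Theorem 1.4 it suffices to show that
$$K^u_*(Z)\to\operatorname*{colim}_dK^u_*(P_d(X))\tag{7.1}$$
is an isomorphism.

For $d\ge1$ we construct a retraction $r_d\colon P_d(X)\to Z$ of bounded displacement by induction over the skeleta. Consider a simplex not contained in $Z$. By uniform contractibility, the map on its boundary extends to a map into the full subcomplex of $Z$ on the vertices within a fixed distance of the simplex.

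Inductively, only finitely many such extension problems occur up to simplicial isomorphism. We choose one solution for each isomorphism class and transport it to the other members of the class. Then $r_d$ has only finitely many local models, and so it is uniformly continuous.

By Remark 4.3, the retractions $r_d$ induce maps on uniform $K$-homology. Hence (7.1) is injective.

For sufficiently large $d'$ the formula $h_t(\nu):=(1-t)\nu+t\,r_d(\nu)$ defines a uniformly continuous homotopy $P_d(X)\times[0,1]\to P_{d'}(X)$ of bounded displacement. It induces a homotopy of equivariant homomorphisms $\mathcal A(P_{d'}(X))\to\mathcal A(P_d(X))$. By Theorem 1.2 and Remark 4.3, the inclusion $h_0$ induces the same map on $K^u_*$ as $h_1$. Since $h_1$ factors through $Z$, the map (7.1) is surjective. ∎

## References

- [Bla98] B. Blackadar, *K-theory for operator algebras*, 2nd ed., Cambridge University Press, 1998.
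- [Eng19] A. Engel, Uniform K-theory, and Poincaré duality for uniform K-homology, *J. Funct. Anal.* 276 (2019); arXiv:1808.07911.
- [Guo26] L. Guo, A groupoid approach to the equivariant coarse Baum–Connes conjecture, arXiv:2604.25595.
- [Hig87] N. Higson, On a technical theorem of Kasparov, *J. Funct. Anal.* 73 (1987).
- [HLS02] N. Higson, V. Lafforgue, G. Skandalis, Counterexamples to the Baum–Connes conjecture, *Geom. Funct. Anal.* 12 (2002).
- [HR95] N. Higson, J. Roe, On the coarse Baum–Connes conjecture, in *Novikov conjectures, index theorems and rigidity*, Vol. 2, Cambridge University Press, 1995.
- [HR00] N. Higson, J. Roe, *Analytic K-homology*, Oxford University Press, 2000.
- [Kas80] G. Kasparov, The operator K-functor and extensions of C\*-algebras, *Izv. Akad. Nauk SSSR Ser. Mat.* 44 (1980).
- [LG99] P.-Y. Le Gall, Théorie de Kasparov équivariante et groupoïdes I, *K-Theory* 16 (1999).
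- [Lyk26] M. Lyko, Uniformly elliptic boundary value problems, arXiv:2602.22748.
- [Mao26] K. Mao, Roe algebras and coarse index maps for spaces with proper actions of étale groupoids II, arXiv:2610.29879.
- [Roe02] J. Roe, Comparing analytic assembly maps, *Q. J. Math.* 53 (2002).
- [Ska84] G. Skandalis, Some remarks on Kasparov theory, *J. Funct. Anal.* 56 (1984).
- [STY02] G. Skandalis, J.-L. Tu, G. Yu, The coarse Baum–Connes conjecture and groupoids, *Topology* 41 (2002).
- [Špa09] J. Špakula, Uniform K-homology theory, *J. Funct. Anal.* 257 (2009).
- [Tu99] J.-L. Tu, La conjecture de Baum–Connes pour les feuilletages moyennables, *K-Theory* 17 (1999).
- [Voi79] D. Voiculescu, Some results on norm-ideal perturbations of Hilbert space operators, *J. Operator Theory* 2 (1979).
- [WY12] R. Willett, G. Yu, Higher index theory for certain expanders and Gromov monster groups I, *Adv. Math.* 229 (2012).
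- [Yu95] G. Yu, Baum–Connes conjecture and coarse geometry, *K-Theory* 9 (1995).
- [Yu00] G. Yu, The coarse Baum–Connes conjecture for spaces which admit a uniform embedding into Hilbert space, *Invent. Math.* 139 (2000).
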